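# A short proof that the frozen density vanishes in two-dimensional volume-frozen percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In volume-frozen percolation, clusters stop growing once they contain $N$ sites. Van den Berg, Kiss and Nolin proved that on the triangular lattice the probability that the origin freezes tends to $0$ as $N\to\infty$. We give a short proof that uses only classical estimates for planar percolation, without conformal invariance or scaling limits. It gives the rate $(\log\log N)^{-1/3}$, works in every domain containing a large enough box, and recovers the deconcentration of the final cluster size. It also applies to the bond model on $\mathbb Z^2$.

## 1. Introduction

We identify the triangular lattice $\mathbb T$ with $\mathbb Z^2$, where the neighbours of $x$ are $x\pm(1,0)$, $x\pm(0,1)$ and $x\pm(1,-1)$. Distances and diameters refer to the supremum norm $|\cdot|$. For real $r\ge0$ let $B_r=\{x:|x|\le r\}$ and $\partial B_r=\{x:|x|=\lfloor r\rfloor\}$.

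Let $(\tau_v)_{v\in\mathbb T}$ be independent and uniform on $[0,1]$. A site $v$ is *$p$-open* if $\tau_v\le p$, and *$p$-closed* otherwise. We write $\leftrightarrow_p$ for connection by a $p$-open path, and set
$$\theta(p)=\mathbb P(0\leftrightarrow_p\infty),\qquad \pi_p(r)=\mathbb P(0\leftrightarrow_p\partial B_r),\qquad \pi=\pi_{1/2}.$$

Fix an integer $N$ and a set $D\subseteq\mathbb T$. In *volume-frozen percolation in $D$*, all sites are initially white. At time $\tau_v$, the site $v\in D$ turns black unless it is adjacent to a black cluster with at least $N$ sites. Such a cluster, and each of its sites, is called *frozen*. The process is well defined because it is a finite-range interacting particle system [9].

### Previous results

Frozen percolation was introduced by Aldous [1]. For the planar volume-frozen model, van den Berg and Nolin [4] discovered the *exceptional scales*
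$$m_0=1,\qquad m_{i+1}=\sqrt{N/\pi(m_i)}.$$
In a box of radius comparable to $m_i$, with $i\ge2$ fixed, the origin freezes with probability bounded away from $0$. For radii far between two consecutive exceptional scales, this probability tends to $0$. They worked with the bond model on $\mathbb Z^2$ and conjectured that the probability tends to $0$ in the full plane.

Van den Berg, Kiss and Nolin proved this for the site model on $\mathbb T$ [3, Theorem 1.1]. They also proved a version for large boxes [3, Theorem 1.2], and showed that the size of the final cluster of the origin is deconcentrated. Their proof has four main parts:

- sharp asymptotics for $\theta$, derived from the near-critical scaling limit of Garban, Pete and Schramm;
- regularity and continuity properties of the holes of the infinite cluster;
- an approximation of the successive holes by a Markov chain, and a deconcentration inequality for that chain;
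- a coupling, through stopping sets, of the full-plane process with the process in a finite domain.

To my knowledge this is the only existing proof. It is built upon in later work on forest fires [5], and in the work of Lam and Nolin [8], who showed that the number of successive freezings around the origin is of order $\log\log N$.

### Results

**Theorem 1.** *There are constants $c_0,C>0$ such that, for all integers $N\ge3$ and $1\le k\le c_0\log\log N$ and every $D\supseteq B_{m_{k+1}}$, the process in $D$ satisfies*
$$\mathbb P(0\text{ is frozen at time }1)\le Ck^{-1/3}.$$
*In particular, for $D=\mathbb T$ this probability is $O((\log\log N)^{-1/3})$, and it tends to $0$ as $N\to\infty$.*

The last assertion is Theorem 1.1 of [3]. Theorem 1.2 of [3] follows too: for fixed $k$, the scales used there agree with ours up to constant factors, and $m_{k+2}/m_{k+1}\to\infty$ (see Step 1 in Section 4). We also recover the deconcentration property.

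**Theorem 2.** *Let $D=\mathbb T$, and let $\mathcal C$ be the black cluster of $0$ at time $1$ (empty if $0$ is white). For every $\lambda>1$, as $N\to\infty$,*
$$\sup_{y\ge0}\mathbb P(y\le\#\mathcal C\le\lambda y)\to0\qquad\text{and}\qquad\mathbb P(\lambda<\#\mathcal C<N/\lambda)\to1.$$

The main contribution is the proof. It uses none of the four parts listed above and no earlier estimate on frozen percolation, and it never conditions on the frozen process. The rate, the uniformity in $D$ and the extension to $\mathbb Z^2$ (Section 6) also appear to be new. I do not claim that the rate is optimal.

### The idea

Fix a large $K$. A *bridge* over the scale $m_i$ is a connected set containing two circuits around the origin, one at scale $m_i/K$ and one at scale $Km_i$.

A black bridge freezes in one piece, so it leaves a hole much smaller than $m_i$. In such a small hole, the next freezing is delayed long enough for a black bridge over $m_{i-1}$ to form. One bridge therefore makes the process skip all lower exceptional scales, and the last hole has fewer than $N$ sites.

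Each step of this cascade fails with probability $O(K^{-3/2})$. On the other hand, critical percolation already contains a bridge over $m_i$ with probability at least $c/K$, independently for different $i$. If we use $k$ scales, with $K\ll k\ll K^{3/2}$, then with high probability some scale has a bridge and no step fails.

The scales $m_i$, and the device of locating a freezing between two deterministic times, come from [4]. That of order $\log\log N$ scales are available was observed in [8]. The new ingredient is the cascade of bridges.

## 2. Estimates for independent percolation

Throughout, $c$ and $C$ are positive universal constants that may change from line to line. An *$r$-circuit* is a circuit in $B_{2r}\setminus B_r$ that surrounds $0$.

We use Harris' inequality and planar duality. In particular, the outer boundary of a finite connected set contains a circuit surrounding that set. Apart from these, we use only the following three classical facts.

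**(P1)** The function $\theta$ is continuous and nondecreasing, with $\theta(1/2)=0$, $\theta(1)=1$, and $\theta(p)>0$ for $p>1/2$. See [6, 10].

**(P2)** For $r\ge1$, a $\frac12$-open $r$-circuit exists with probability at least $c$. There is $\eta\in(0,\frac12]$ such that
$$c\,(r/R)^{1/2}\le\frac{\pi(R)}{\pi(r)}\le C\,(r/R)^{\eta}\qquad(1\le r\le R).\tag{1}$$
These are standard consequences of the Russo–Seymour–Welsh theorem and, for the exponent $1/2$, of the van den Berg–Kesten inequality [2]. See [6, 10].

**(P3)** For $p\in(\frac12,1]$ there is a length $L=L(p)\in[1,\infty)$ with two properties.

- We have $\pi_p(r)\le C\pi(r)$ for $r\le L$.
- For all $n\ge1$, an $n\times3n$ or $3n\times n$ rectangle has a $p$-closed crossing in the short direction with probability at most $Ce^{-cn/L}$.

Here $L$ is Kesten's characteristic length, and we take $L(1)=1$. See [7, Theorem 1] and [10, Theorem 27, Lemma 39 and the remark following it].

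For $1\le r\le R$, let $Q_p(r,R)$ be the probability that $B_{2R}$ contains a $p$-closed path of diameter at least $r/2$. The first lemma eliminates $L$, which will not appear again.

**Lemma 3.** *Let $p\in(\frac12,1]$ and $1\le r\le R$. Then:*

(a) $\pi_p(r)\le\theta(p)+C\pi(r)$;

(b) $Q_p(r,R)\le C(R/r)^2\exp(-c\,\theta(p)/\pi(r))$;

(c) $\mathbb P(B_r\leftrightarrow_p\partial B_R)\le C(\theta(p)+\pi(R))/\pi(r)$.

*Proof.* We have
$$\theta(p)\le\pi_p(r)\le C(1+r/L)\,\pi(r),\qquad Q_p(r,R)\le C(R/r)^2e^{-cr/L}.\tag{2}$$
The first bound is (P3) when $r\le L$. When $r>L$, it follows from $\pi_p(r)\le\pi_p(L)\le C\pi(L)$ and (1). The second bound is trivial for $r<8$. For $r\ge8$, put $n=\lfloor r/8\rfloor$. A path in $B_{2R}$ of diameter at least $r/2$ crosses, in the short direction, one of $C(R/r)^2$ fixed rectangles with sides $n$ and $3n$, so (P3) applies. The two bounds in (2) give (b).

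For $r\le L$, part (a) follows from (P3), so let $r>L$. If the $p$-open cluster of $0$ reaches $\partial B_r$ but is finite, then a $p$-closed circuit of diameter at least $r$ surrounds $0$. The existence of such a circuit is a decreasing event. Splitting dyadically according to the diameter, its probability is at most $\sum_{j\ge0}Q_p(2^jr,2^jr)\le Ce^{-cr/L}$. By Harris' inequality and (2),
$$\pi_p(r)-\theta(p)\le Ce^{-cr/L}\pi_p(r)\le C\pi(r).$$

For (c), note that $0\leftrightarrow_p\partial B_R$ holds whenever $0\leftrightarrow_p\partial B_{2r}$, there is a $p$-open $r$-circuit, and $B_r\leftrightarrow_p\partial B_R$. Harris' inequality and (P2) give $\pi_p(R)\ge c\,\pi(r)\,\mathbb P(B_r\leftrightarrow_p\partial B_R)$. Now apply (a). ∎

For $4\le a\le b$, an *$(a,b)$-bridge* is a connected subset of $B_{2b}\setminus B_a$ that contains an $a$-circuit and a $b$-circuit.

**Lemma 4.** *A $\frac12$-open $(a,b)$-bridge exists with probability at least $c(a/b)^{1/2}$. A $p$-open $(a,b)$-bridge exists with probability at least $1-Q_p(a,b)$.*

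*Proof.* An open $a$-circuit, an open $b$-circuit and an open path from $B_a$ to $\partial B_{2b}$ together contain a bridge. By independence and (1),
$$\mathbb P(B_a\leftrightarrow_{1/2}\partial B_{2b})\ge\pi(2b)/\pi(a-1)\ge c(a/b)^{1/2}.$$
The first claim now follows from (P2) and Harris' inequality. If one of the three open objects is missing, duality gives a closed path in $B_{2b}$ of diameter at least $a-2\ge a/2$. This proves the second claim. ∎

The next lemma is a standard moment computation.

**Lemma 5.** *Let $p\in(\frac12,1]$, $1\le\ell\le n$ and $V>0$.*

(a) *The probability that $B_{2n}$ contains a connected $p$-open set with at least $V$ sites and diameter at most $4\ell$ is at most*
$$C\left(\frac{n\ell\,(\theta(p)+\pi(\ell))}{V}\right)^2.$$
*For $\ell=n$ the condition on the diameter holds automatically.*

(b) *The probability that fewer than $n^2\theta(p)$ sites $x\in B_n$ satisfy $x\leftrightarrow_p\infty$ is at most $C\pi(n)/\theta(p)$.*

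*Proof.* Let $d=|x-y|\le4\ell$. Both $\mathbb P(x\leftrightarrow_py)$ and $\mathbb P(x\leftrightarrow_p\infty,\ y\leftrightarrow_p\infty)$ are at most
$$(\theta(p)+f(d))^2,\qquad\text{where } f(d)=C\pi(\ell)\sqrt{\ell/(1+d)}.$$
Indeed, for $d\ge3$ both events force open arms in the disjoint boxes $x+B_{d/3}$ and $y+B_{d/3}$. Their probabilities are thus at most $\pi_p(d/3)^2$, and we apply Lemma 3(a) and (1). For $d<3$, (1) gives $f(d)\ge1$ if $C$ is large. Moreover,
$$\sum_{z\in B_{4\ell}}f(|z|)^j\le C\ell^2\pi(\ell)^j\qquad(j=1,2).$$

For (a), count the ordered pairs $(x,y)$ with $x\in B_{2n}$, $|x-y|\le4\ell$ and $x\leftrightarrow_py$. The expected number is at most $Cn^2\ell^2(\theta(p)+\pi(\ell))^2$. On the event in question there are at least $V^2$ such pairs. Apply Markov's inequality.

For (b), take $\ell=n$. The number of $x\in B_n$ with $x\leftrightarrow_p\infty$ has mean $\theta(p)\,\#B_n\ge2n^2\theta(p)$ and variance at most $Cn^4\pi(n)(\theta(p)+\pi(n))$. We may assume $\pi(n)\le\theta(p)$, since otherwise the claim is trivial. Apply Chebyshev's inequality. ∎

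## 3. A black circuit collects the volume inside it

Three properties of the frozen process are immediate from its definition.

**(F1)** A site that is black at time $t$ is $t$-open, and it stays black.

**(F2)** A frozen cluster never changes: its outer boundary stays white.

**(F3)** A $t$-open site of $D$ is black at time $t$, unless one of its neighbours was frozen at some time strictly before $t$.

**Lemma 6.** *Let $n\ge1$, $s\in(\frac12,1]$ and $D\supseteq B_{2n}$, and suppose that $V:=n^2\theta(s)\le N$. With probability at least $1-C\pi(n)/\theta(s)$, every $n$-circuit that is black at time $s$ belongs at that time to a black cluster with at least $V$ sites.*

*Proof.* Put $\varepsilon=\sqrt{\pi(n)/\theta(s)}$ and $\ell=\varepsilon n$. We may assume that $\varepsilon$ is smaller than any given constant. Then $n$ is large, because $\pi(n)\le\varepsilon^2$, and so $\ell^2\ge n^2\pi(n)\ge1$. By (1),
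$$\pi(\ell)\le C\varepsilon^{-1/2}\pi(n)=C\varepsilon^{3/2}\theta(s).$$
Choose $s'\in(\frac12,s)$ with $\theta(s')=\varepsilon\theta(s)$, and consider four events.

1. $B_{2n}$ contains no connected $s'$-open set with at least $V$ sites.
2. $B_{2n}$ contains no connected $s$-open set with at least $V$ sites and diameter at most $4\ell$.
3. $B_{2n}$ contains no $s'$-closed path of diameter at least $\ell/2$.
4. At least $V$ sites $x\in B_n$ satisfy $x\leftrightarrow_s\infty$.

By Lemma 5, each of events 1, 2 and 4 fails with probability at most $C\varepsilon^2$. By Lemma 3(b), event 3 fails with probability at most $C\varepsilon^{-2}\exp(-c\varepsilon^{-1/2})\le C\varepsilon^2$.

Assume that all four events hold. Suppose that an $n$-circuit $\Gamma$ is black at time $s$ and that its cluster then has fewer than $V$ sites. In particular, no site of $\Gamma$ is frozen at time $s$.

We claim that no site inside $\Gamma$ is frozen at time $s$ either. Otherwise, let $u\le s$ be the first time at which such a site is frozen, and let $F$ be its cluster. Neither $F$ nor, by (F2), its outer boundary meets $\Gamma$, so both lie strictly inside $\Gamma$. No site on or inside $\Gamma$ is frozen before time $u$. Hence, by (F3), the outer boundary of $F$ is $u$-closed.

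Now $F$ is $u$-open and has at least $N\ge V$ sites. Event 1 gives $u>s'$, and event 2 gives $\operatorname{diam}F>4\ell$. So the outer boundary of $F$ contains an $s'$-closed circuit of diameter greater than $4\ell$. This contradicts event 3 and proves the claim.

By the claim and (F3), every $s$-open site inside $\Gamma$ is black at time $s$. Each site counted in event 4 is therefore joined to $\Gamma$ by a black path. So the cluster of $\Gamma$ has at least $V$ sites, a contradiction. ∎

## 4. The cascade of bridges

We allow a general starting scale $r_0$, because this requires no extra work and is used for Theorem 2.

**Proposition 7.** *There are constants $c_0,C>0$ with the following property. Let $k$ be an integer with $1\le k\le c_0\log\log N$, and put $K=k^{8/9}$. Let $r_0\in[1,\sqrt N]$, define $r_{i+1}=\sqrt{N/\pi(r_i)}$, and let $D\supseteq B_{r_{k+1}}$. Let $t_0$ satisfy $\theta(t_0)=\min\{1,K\pi(r_0)\}$. Then, with probability at least $1-Ck^{-1/3}$, no site of $B_{3Kr_0}$ is frozen at time $t_0$.*

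*Proof of Theorem 1.* Take $r_0=1$, so that $r_i=m_i$. We may assume that $k$ is large enough that $K\pi(1)\ge1$. Then $t_0=1$, and Proposition 7 gives the bound. For $D=\mathbb T$, take $k=\lfloor c_0\log\log N\rfloor$. ∎

*Proof of Proposition 7.* Put $\beta=\eta/5$ and $c_0=1/(3\log(1/\beta))$. By increasing $C$, we may assume that $k$, and hence $N$, is larger than any given constant.

**Step 1: scales and times.** Let $x_i=r_{i+1}/r_i$. By (1),
$$x_0^2=\frac{N}{r_0^2\pi(r_0)}\ge cN^{\eta/2},\qquad x_{i+1}^2=\frac{\pi(r_i)}{\pi(r_{i+1})}\ge c\,x_i^{\eta}\quad\text{if }x_i\ge1.$$
Thus $x_0\ge N^\beta$, and $x_{i+1}\ge x_i^\beta$ whenever $x_i$ exceeds a certain constant. Since $\beta^{k+2}\ge\beta^2(\log N)^{-1/3}$, induction gives
$$x_i\ge N^{\beta^{i+1}}\ge e^{\sqrt{\log N}}\ge4K^2\qquad(0\le i\le k+1).$$
Put $a_i=r_i/K$ and $b_i=Kr_i$. We have shown that
$$a_{i+1}\ge4b_i\quad\text{and}\quad\pi(r_{i+1})\le K^{-4}\pi(r_i)\qquad(0\le i\le k).\tag{3}$$
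In particular, $D\supseteq B_{2b_k}$. For $0\le i\le k$, use (P1) to choose times $s_i,t_i$ with
$$\theta(s_i)=K^{-2}\pi(r_i),\qquad\theta(t_i)=\min\{1,K\pi(r_i)\}.$$
By (3), we have $\theta(t_i)=K\pi(r_i)$ for $i\ge1$, and
$$\tfrac12<s_k<t_k<s_{k-1}<t_{k-1}<\dots<s_0<t_0.$$

**Step 2: good events.** For $0\le i\le k$, consider the following events.

**(G1)** There is no $s_i$-open path from $B_{3b_i}$ to $\partial B_{a_{i+1}}$.

**(G2)** $B_{2a_{i+1}}$ contains no connected $t_i$-open set with at least $N$ sites.

For $1\le i\le k$, consider also the following.

**(G3)** There is a $t_i$-open $(a_i,b_i)$-bridge.

**(G4)** Every $b_i$-circuit that is black at time $s_{i-1}$ is frozen at time $s_{i-1}$.

We check that each event fails with probability at most $CK^{-3/2}$. By (1) and (3),
$$\pi(a_{i+1})\le CK^{1/2}\pi(r_{i+1})\le CK^{-2}\pi(r_i),\qquad\pi(3b_i)\ge cK^{-1/2}\pi(r_i).$$

- For (G1), Lemma 3(c) gives the bound $C(\theta(s_i)+\pi(a_{i+1}))/\pi(3b_i)\le CK^{-3/2}$.
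- For (G2), Lemma 5(a) with $n=\ell=a_{i+1}$ gives $C\big(a_{i+1}^2K\pi(r_i)/N\big)^2=CK^{-2}$.
- For (G3), Lemmas 4 and 3(b) give $CK^4\exp(-cK\pi(r_i)/\pi(a_i))\le CK^4e^{-c\sqrt K}$.
- For (G4), note that $b_i^2\theta(s_{i-1})=N$. Lemma 6 and (3) give $C\pi(b_i)/\theta(s_{i-1})\le CK^{-2}$.

Finally, consider the event

**(G5)** For some $j\in\{1,\dots,k\}$ there is a $\frac12$-open $(a_j,b_j)$-bridge.

The annuli $B_{2b_j}\setminus B_{a_j}$ are disjoint by (3). By independence and Lemma 4, (G5) fails with probability at most $(1-c/K)^k$. Hence all the events above hold simultaneously, except with probability at most
$$CkK^{-3/2}+e^{-ck/K}\le Ck^{-1/3}.$$

**Step 3: the cascade.** Assume that all these events hold. The rest of the argument is deterministic. First, for $0\le i\le k$,
$$\text{no site of }B_{3b_i}\text{ is frozen at time }s_i.\tag{4}$$
Indeed, a black cluster meeting $B_{3b_i}$ at time $s_i$ lies in $B_{a_{i+1}}$ by (G1), so it has fewer than $N$ sites by (G2).

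Call level $i\ge1$ *bridged* if some $(a_i,b_i)$-bridge is black at time $t_i$. Call level $i\ge0$ *clear* if no site of $B_{3b_i}$ is frozen at time $t_i$.

*Some level is bridged.* The bridge in (G5) is $s_j$-open, and all neighbours of its sites lie in $B_{3b_j}$. By (4) and (F3), it is black at time $s_j<t_j$.

*If level $i+1$ is bridged, then level $i$ is clear.* The bridge is black at time $s_i>t_{i+1}$. It contains a $b_{i+1}$-circuit, so by (G4) it belongs at time $s_i$ to a frozen cluster $F$. By (4), $F$ avoids $B_{3b_i}$, and by (F2) it never changes. A black cluster that meets $B_{3b_i}$ at time $t_i$ is therefore disjoint from $F$. Since $F$ contains an $a_{i+1}$-circuit, such a cluster lies in $B_{2a_{i+1}}$. By (G2), it has fewer than $N$ sites.

*If level $i\ge1$ is clear, then it is bridged.* By (F3), the bridge in (G3) is black at time $t_i$.

By downward induction, level $0$ is clear. This is the assertion of the proposition. ∎

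## 5. Proof of Theorem 2

Take $k=\lfloor c_0\log\log N\rfloor$, so that $K\to\infty$. Here "with high probability" means with probability tending to $1$ as $N\to\infty$, uniformly in $y$.

By Proposition 7 with $r_0=1$ and by (F3), with high probability all of $B_{2K}$ is black and unfrozen at time $1$. In that case
$$K^2<\#\mathcal C<N.\tag{5}$$
So the second claim follows from the first with $y=N/\lambda$. In the first claim we may assume $K^2/\lambda\le y\le N$.

Put $r_0=\sqrt y$, $a=r_0/6$ and $b=Kr_0$, and let $t_0$ be as in Proposition 7. For large $N$ we have $a\ge4$ and $\#B_{2a}\le25a^2<y$. A $t_0$-open $(a,b)$-bridge always exists if $t_0=1$. Otherwise, it exists with probability at least $1-CK^2e^{-cK}$, by Lemmas 4 and 3(b). By Proposition 7 and (F3), with high probability such a bridge is black at time $t_0$.

Let $V=\min\{N,b^2\}$ and choose $s$ with $\theta(s)=V/b^2$. There are two cases.

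- If $b^2\le N$, then $s=1$ and $\pi(b)\le\pi(K)\to0$.
- If $b^2>N$, then $r_0>\sqrt N/K$, so $\pi(b)\le\pi(r_0)\le CN^{-c}$, while $\theta(s)\ge K^{-2}$.

In both cases $t_0\le s$ for large $N$, and $\pi(b)/\theta(s)\to0$ uniformly in $y$. By Lemma 6, with high probability the final cluster of the bridge has at least $V$ sites.

If this cluster is $\mathcal C$, then (5) forces $V<N$, and so $\#\mathcal C\ge b^2=K^2y>\lambda y$. If it is not $\mathcal C$, then $\mathcal C$ lies inside the $a$-circuit of the bridge, and so $\#\mathcal C<y$. ∎

## 6. The square lattice

In the bond model on $\mathbb Z^2$ studied in [4], the variables $\tau_e$ are attached to edges. An edge turns black at time $\tau_e$ unless one of its endpoints is frozen, that is, lies in a black cluster with at least $N$ vertices.

Facts (P1)–(P3) are classical in this setting as well; see [6, 7], [4, Section 2.2], and [11] for a short proof of Kesten's one-arm stability estimate. Our proofs apply with the following changes of wording.

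- Open or black paths, circuits and bridges are subgraphs whose edges are open or black. Sizes count vertices.
- Closed paths and circuits are dual paths and circuits crossing closed edges.
- The outer boundary of a cluster is the set of edges with exactly one endpoint in it.
- (F3) becomes: a $t$-open edge with both endpoints in $D$ is black at time $t$, unless an endpoint was frozen strictly before $t$.

In Lemma 6, the cluster $F$ again lies strictly inside $\Gamma$. Every edge of its outer boundary then has both endpoints on or inside $\Gamma$, so it is $u$-closed by (F3). These edges give a closed dual circuit around $F$, and the contradiction is the same. No other step changes.

Theorems 1 and 2 therefore hold for the bond model on $\mathbb Z^2$. In particular, the conjecture in [4, Section 1.1] is true.
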